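# Graphs covered by k shortest paths: optimal pathwidth and fixed-parameter tractability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a graph whose vertices, or edges, can be covered by $k$ shortest paths has pathwidth $O(k\log k)$. This is optimal up to a constant factor, even for treewidth. We also prove that Isometric Path Cover, Isometric Path Partition and their edge versions are fixed-parameter tractable in $k$, answering a question of Dumas, Foucaud, Perez and Todinca. Along the way we show that graphs of linear growth $cr$ have treewidth $O(c\log c)$, which is also optimal.

## 1. Introduction

Graphs are finite, simple, undirected and unweighted, and $n$ is the number of vertices. A *geodesic* is a shortest path, possibly a single vertex. A graph is *$k$-coverable* if at most $k$ geodesics cover its vertices. Distances $d$ and balls $B(v,r)$ are always taken in the whole graph $G$. We write $\log$ for $\log_2$, and asymptotic bounds are meant for $k,c,n\ge 2$.

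We say that $G$ has *growth at most $c$* if $|B(v,r)|\le cr$ for every vertex $v$ and every integer $r\ge1$. A geodesic has at most $2r+1$ vertices in a ball of radius $r$. So, as observed in [6], a $k$-coverable graph has growth at most $3k$. In particular its degrees are less than $3k$.

### Previous results

**Width.** Dumas, Foucaud, Perez and Todinca [8] proved that $k$-coverable graphs have pathwidth $O(k3^k)$. Baste, De Meyer, Giocanti, Objois and Picavet [1] obtained $O(k^4)$ when the geodesics cover all edges. The best known bounds are due to Chen, Foucaud, Hung, Klasing, Lorieau and Rossmanith [6]. They rely on a theorem of Campbell et al. [4] on linear growth.

| Hypothesis | Parameter | Lower bound | Previous upper bound | This paper |
|---|---|---|---|---|
| $k$ geodesics cover the vertices | pathwidth | $\Omega(k\log k)$ [6] | $O(k^3)$ [6] | $O(k\log k)$ |
| $k$ geodesics cover the edges | pathwidth | $\Omega(k\log k)$ [6] | $O(k^2\log k)$ [6] | $O(k\log k)$ |
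| either of these | treewidth | $\Omega(k\log k)$ [6] | $O(k^2)$ [6] | $O(k\log k)$ |
| growth at most $c$ | treewidth | $\Omega(c\log c)$ [4] | $O(c^2)$ [4] | $O(c\log c)$ |

**Algorithms.** Isometric Path Cover asks whether $G$ is $k$-coverable. Isometric Path Partition also requires the geodesics to be vertex-disjoint. Dumas et al. [8] showed that the covering problem is fixed-parameter tractable when the $2k$ ends are prescribed. Trying all ends gives time $f(k)n^{2k+O(1)}$.

They asked whether the problem with free ends is fixed-parameter tractable. The question is repeated in [1], and the partition version is listed as open in [6]. Bounded width alone does not suffice, since Isometric Path Cover is NP-hard on graphs of constant pathwidth [5].

### New results

**Theorem 1.** If the vertices or the edges of $G$ can be covered by $k$ geodesics, then $\operatorname{pw}(G)=O(k\log k)$.

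**Theorem 2.** Given $G$ and $k$, each of the following can be decided in time $2^{O(k^3\log^2k)}n^{O(1)}$, and a solution found if one exists. Are there at most $k$ geodesics such that

1. every vertex lies on at least one of them?
2. every vertex lies on exactly one of them?
3. every edge lies on at least one of them?
4. every edge lies on exactly one of them?

**Theorem 3.** A graph of growth at most $c$ has treewidth $O(c\log c)$ and treedepth $O(c\log n)$.

Chen et al. [6] also study covers by $k$ $(\alpha,\beta)$-quasi-shortest paths or walks, and show that such graphs have growth at most $(2\alpha+\beta+1)k$. Theorem 3 improves their treewidth bound for these graphs from $O_{\alpha,\beta}(k^2)$ to the optimal $O_{\alpha,\beta}(k\log k)$.

Section 2 proves Theorem 3, Section 3 proves Theorem 1, and Sections 4 and 5 prove Theorem 2. Besides Menger's theorem, we use three standard facts.

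* **(F1)** Suppose that for every set $X$ of at most $2s+1$ vertices there is a set $S$ of at most $s$ vertices such that each component of $G-S$ contains at most half of $X$. Then $\operatorname{tw}(G)\le3s$ (see [9, Ch. 11]).
* **(F2)** A tree decomposition of width $O(\operatorname{tw}(G))$ can be computed in time $2^{O(\operatorname{tw}(G))}n^{O(1)}$ (see [7, Ch. 7]).
* **(F3)** A tree decomposition of width $t$ can be turned in polynomial time into a rooted binary one of width at most $3t+2$ and depth $O(\log n)$ [2].

## 2. Eliminating a set in a graph of linear growth

Fix $X\subseteq V(G)$ and write $\mu(U)=|U\cap X|$. Define $e(U)$ for $U\subseteq V(G)$ recursively:

* $e(U)=0$ if $\mu(U)=0$;
* otherwise, if $G[U]$ is disconnected, $e(U)$ is the maximum of $e$ over its components;
* otherwise, $e(U)=1+\min_{v\in U}e(U\setminus\{v\})$.

This is treedepth relative to $X$ (compare [13]). For $X=V(G)$, the number $e(V(G))$ is the treedepth of $G$.

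The definition gives $e(U)\le1+e(U\setminus\{v\})$ for every $v$. Hence, if $U$ is partitioned into $S,A,B$ with no edge between $A$ and $B$, then
$$e(U)\le|S|+\max\{e(A),e(B)\}.\tag{1}$$
Give the empty graph pathwidth $0$. Induction along the recursion shows that
$$\operatorname{pw}(G)\le e(V(G))+\operatorname{pw}(G-X).\tag{2}$$

**Theorem 4.** If $G$ has growth at most $c$ and $X\neq\emptyset$, then $e(V(G))\le1+210\,c\log|X|$.

Recursing on balanced separators would lose an extra logarithmic factor. We avoid this by cutting out heavy balls first, so that a piece which is expensive to reach is also light. This combines region growing [10, 14] with a greedy order like the one in Talagrand's partitioning scheme [15].

**Lemma 5.** Let $W\subseteq V(G)$ with $\mu(W)\ge1$, and let $r\ge1$ be an integer. There are sets $W=W_1\supseteq\dots\supseteq W_{q+1}$ with $q\le\mu(W)$ and $\mu(W_{q+1})=0$, and partitions $W_j=C_j\sqcup S_j\sqcup W_{j+1}$, such that for each $j\le q$:

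1. there is no edge between $C_j$ and $W_{j+1}$;
2. $\mu(C_j)\ge1$, and $C_j$ lies in a ball of radius $2r$;
3. $\mu(C_j\cap B(v,r))\le\mu(W)/j$ for every $v\in V(G)$;
4. $|S_1|+\dots+|S_j|\le6\,(|W|/r)\ln(j+1)$.

*Proof.* While $\mu(W_j)>0$, choose $v_j\in V(G)$ maximizing $m_j=\mu(W_j\cap B(v_j,r))$. Put
$$f(\ell)=|W|/j^2+|W_j\cap B(v_j,\ell)|.$$
Since $1-1/y\le\ln y$ for $y>0$,
$$\sum_{\ell=r+1}^{2r}\frac{f(\ell)-f(\ell-1)}{f(\ell)}\le\ln\frac{f(2r)}{f(r)}\le\ln(1+j^2)\le2\ln(j+1).$$
Choose $\ell$ giving the smallest term of this sum. Let $C_j$, $S_j$ and $W_{j+1}$ consist of the vertices of $W_j$ whose distance from $v_j$ is respectively less than, equal to and greater than $\ell$. Then (1) and (2) of the lemma hold, and
$$|S_j|\le\frac{2\ln(j+1)}r\left(\frac{|W|}{j^2}+|C_j|+|S_j|\right).$$
The sets $C_i\cup S_i$ are disjoint and $\sum i^{-2}<2$, so summing gives item 4.

We have $m_1\ge m_2\ge\dots\ge1$, and these numbers count disjoint subsets of $W\cap X$. Thus $m_j\le\mu(W)/j$. This gives item 3 and $q\le\mu(W)$. ∎

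*Proof of Theorem 4.* We prove the following by induction on $t$.

> Let $U$ lie in a ball of integer radius $R$, and let $t=\mu(U)\ge1$. Let $s\ge1$ be a real number with $\mu(U\cap B(v,R/2))\le s$ for all $v$. Then $e(U)\le1+\Phi$, where $\Phi=70c\log(t^2s)$.

The theorem follows by applying this to each component that meets $X$, with $s=t$.

If $t=1$, then $e(U)\le1$. Let $t\ge2$. Let $\rho\ge 0$ be the least integer such that $\mu(U\cap B(v,\rho))>t/2$ for some $v$, and fix such a $v$. Then $1\le\rho\le R$.

Every $U'\subseteq U\setminus B(v,\rho)$ has $\mu(U')\le t/2$. Induction with the same $R$ and $s$ gives
$$e(U')\le1+\Phi-140c.\tag{3}$$
This also holds when $\mu(U')=0$, because $\Phi\ge140c$. If $\rho\le3$, then $|B(v,\rho)|\le3c$, and we are done by inequalities (1) and (3).

Suppose $\rho\ge4$. Since $|B(v,2\rho)|\le2c\rho$, one of the spheres around $v$ of radius $\rho+1,\dots,2\rho$ has at most $2c$ vertices. Let $W$ be the part of $U$ strictly inside this sphere. The part strictly outside satisfies (3). So by (1) it suffices to prove $2c+e(W)\le1+\Phi$.

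Apply Lemma 5 to $W$ with $r=\lfloor\rho/4\rfloor\ge\rho/8$. Then $|W|/r\le16c$, so
$$|S_1|+\dots+|S_j|\le96c\ln(j+1)\le67c\log(2j).$$
The set $C_j$ lies in a ball of radius $2r\le\rho/2\le R/2$. Hence $\mu(C_j)\le t/2$ by the minimality of $\rho$, and $\mu(C_j)\le s$ by hypothesis. By item 3 of Lemma 5, induction applies to $C_j$ with $R'=2r$ and $s'=t/j\ge1$. Since
$$\mu(C_j)^2s'\le\frac t2\cdot s\cdot\frac tj=\frac{t^2s}{2j},$$
we get $e(C_j)\le1+\Phi-70c\log(2j)$. Repeated use of (1) now yields
$$2c+e(W)\le2c+\max_j\big(|S_1|+\dots+|S_j|+e(C_j)\big)\le1+\Phi.\qquad∎$$

*Proof of Theorem 3.* For treedepth, take $X=V(G)$.

For treewidth, let $X$ be any nonempty set. While some component contains more than half of $X$, delete from it a vertex attaining the minimum in the definition of $e$. This stops after at most $e(V(G))$ deletions. So (F1) applies whenever $s\ge1+210c\log(2s+1)$, which holds for some integer $s=O(c\log c)$. ∎

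## 3. The pathwidth bound

By (2) and Theorem 4, it suffices to find a set of size polynomial in $k$ whose deletion leaves pathwidth $O(k)$. Baste et al. [1] found such a set for edge covers. We follow their plan of isolating one geodesic at a time. For vertex covers we must allow paths that are only approximately parallel to it.

**Lemma 6.** Let the vertices of a connected graph $G$ be covered by geodesics $P_1,\dots,P_k$, and let $P$ be one of them. There is a set $X_P$ of $O(k^6)$ vertices such that every component of $G-X_P$ that meets $P$ has pathwidth at most $4k-1$.

*Proof.* Let $a$ be an end of $P$, and call $\varphi(v)=d(a,v)$ the *level* of $v$. Put
$$\delta(u,v)=d(u,v)-\big(\varphi(v)-\varphi(u)\big)\ge0.$$
We have $\delta(u,w)\le\delta(u,v)+\delta(v,w)$, with equality if $v$ lies on a geodesic from $u$ to $w$. An edge traversed from $u$ to $v$ is *rising* if $\varphi(v)=\varphi(u)+1$. A rising edge has $\delta=0$, and every other edge has $\delta\in\{1,2\}$.

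**Step 1: tracks.** Call a vertex $v$ *returning* if, for some $j$ with $v\in P_j$, there are $u\in P_j$ and $x\in P$ with
$$\delta(u,x)\le4k\quad\text{and}\quad\delta(x,v)\le4k.$$

Consider each $j$ for which some $u\in P_j$ and $x\in P$ satisfy $\delta(u,x)\le4k$. Choose such a pair $(u_j,x_j)$ with $\varphi(x_j)$ minimum. For $P$ itself, choose $(a,a)$. Walk from $u_j$ in each of the two directions of $P_j$ as long as $\delta(u_j,\cdot)\le8k$. Call the two resulting directed paths *tracks*.

There are at most $2k$ tracks, and $P$ is one of them. Since $\delta$ is additive along geodesics, each track has at most $8k$ non-rising edges, and every $v\in P_j$ with $\delta(u_j,v)\le8k$ lies on a track. Let $Z$ be the set of vertices on tracks.

Every returning vertex lies in $Z$. Indeed, let $v,j,x$ be as in the definition. Then $\varphi(x_j)\le\varphi(x)$, so $\delta(x_j,x)=0$ and $\delta(u_j,v)\le4k+0+4k$.

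**Step 2: windows.** Call an integer *special* if it is the level of an end of a track, or of an end of a non-rising edge of a track. There are $L=O(k^2)$ special integers. Let $Y$ be the set of vertices of $Z$ at special levels. Each track splits into at most $8k+1$ rising paths, so $|Y|\le2k(8k+1)L=O(k^4)$.

A *window* is a maximal interval of non-special integers that contains the level of a vertex of $Z$. A vertex of a track at a non-special level is entered and left by rising edges. So a track that meets a window crosses all of it upwards. It does so only once, since it cannot descend through the window. Call this crossing a *strand*.

Thus there are at most $L$ windows. Each has at most $2k$ strands, and each strand has exactly one vertex at each level of its window. In particular, $Z\setminus Y$ has at most $2k$ vertices at each level.

**Step 3: moving between strands.**

*Claim.* Let $T,T'$ be strands of one window. Let $K_1,\dots,K_{2k-1}$ be paths in $G[Z]$ with all levels in this window, each meeting both $T$ and $T'$. Suppose that all levels of $K_i$ are below all levels of $K_{i+1}$. If $y\in T$ has level at most $\min\varphi(K_1)$ and $y'\in T'$ has level at least $\max\varphi(K_{2k-1})$, then $\delta(y,y')\le4k-2$.

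To prove this, put $h_0=\varphi(y)$ and $h_i=\max\varphi(K_i)$. Let $\Sigma_i$ be the set of strands whose vertex $v$ at level $h_i$ has $\delta(y,v)\le2i$. Then $T\in\Sigma_0$. Also $\Sigma_{i-1}\subseteq\Sigma_i$, since strands are rising.

Suppose $T'\notin\Sigma_{i-1}$. The path $K_i$ is covered by strands and meets both $T$ and $T'$. So it has equal or adjacent vertices $p,p'$, with $p$ on a strand in $\Sigma_{i-1}$ and $p'$ on a strand outside $\Sigma_{i-1}$. Then $\delta(y,p)\le2i-2$ and $\delta(y,p')\le2i$. Hence the latter strand belongs to $\Sigma_i$.

So $\Sigma_i$ grows at every step until it contains $T'$. There are at most $2k$ strands, so $T'\in\Sigma_{2k-1}$. The claim follows.

**Step 4: the separator.** Suppose that $G-Y$ contains $16k^4L$ disjoint paths from $P$ to $V(G)\setminus Z$. Stop each path $R$ at its first vertex $w(R)$ outside $Z$, and put $R^\circ=R-w(R)$. The path $R^\circ$ is nonempty and lies in $Z\setminus Y$, so its levels form an interval within one window.

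Each level lies in at most $2k$ of these intervals. We can therefore colour the paths with $2k$ colours so that paths of one colour have disjoint intervals. Classify each $R$ by

* its window,
* its colour,
* a strand containing the last vertex of $R^\circ$, and
* an index $j$ with $w(R)\in P_j$.

There are at most $4k^3L$ classes. So some class, with strand $T$ and index $j$, contains $4k$ paths. Call them $R_1,\dots,R_{4k}$, in increasing order of their intervals. Each $R_i^\circ$ starts on the strand $T_0$ of $P$ and ends at a vertex $y_i\in T$.

Let $x$ be the vertex of $T_0$ at level $\max\varphi(R^\circ_{2k})$. The claim applied to $R_2^\circ,\dots,R_{2k}^\circ$ gives $\delta(y_1,x)\le4k-2$. Applied to $R_{2k+1}^\circ,\dots,R_{4k-1}^\circ$, it gives $\delta(x,y_{4k})\le4k-2$. Therefore
$$\delta(w(R_1),x)\le4k\quad\text{and}\quad\delta(x,w(R_{4k}))\le4k.$$
Both $w(R_1)$ and $w(R_{4k})$ lie on $P_j$. So $w(R_{4k})$ is returning, which contradicts $w(R_{4k})\notin Z$.

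By Menger's theorem, a set $Y'$ of at most $16k^4L=O(k^6)$ vertices meets all paths from $P$ to $V(G)\setminus Z$ in $G-Y$. Put $X_P=Y\cup Y'$. A component of $G-X_P$ that meets $P$ lies in $Z\setminus Y$, so it has at most $2k$ vertices per level. Its pairs of consecutive levels form a path decomposition of width at most $4k-1$. ∎

*Proof of Theorem 1.* We may assume that $G$ is connected and has an edge. An edge cover is then also a vertex cover. Let $X=\bigcup_iX_{P_i}$, so $|X|=O(k^7)$.

Each component of $G-X$ meets some $P_i$, and so lies in a component of $G-X_{P_i}$ that meets $P_i$. Thus $\operatorname{pw}(G-X)\le4k-1$. By (2) and Theorem 4 with $c=3k$,
$$\operatorname{pw}(G)\le4k+630k\log|X|=O(k\log k).\qquad∎$$

## 4. Two tools for the algorithm

The difficulty in Theorem 2 is to find the $2k$ ends. Whether a path is geodesic depends on unbounded distances, which a dynamic program with $f(k)$ states cannot simply store. We instead treat the ends as the variables of a binary constraint problem, each ranging over a known geodesic. The first tool shows that distances are piecewise monotone on such a domain. The second solves the resulting constraint problems.

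### 4.1 Distance is piecewise monotone along a geodesic

The next lemma uses the rerouting idea of [8]. A related statement for partitions appears in [6].

**Lemma 7.** Let $G$ be connected and $k$-coverable, let $x$ be a vertex, and let $Q$ be any geodesic. Then $V(Q)$ can be partitioned into at most $M=(20(k+1))^{k+2}$ subpaths on each of which $d(x,\cdot)$ is strictly monotone.

*Proof.* Add $Q$ to a cover, obtaining a list of at most $\kappa=k+1$ geodesics. Put $\varphi=d(x,\cdot)$, and call a path *monotone* if $\varphi$ is strictly monotone on it. A *run* is a maximal monotone subpath of a listed geodesic. Each vertex of a listed geodesic lies in one or two of its runs. Two paths *touch* if they contain vertices at distance at most $1$.

We first show that a monotone path $S$ touches at most $20$ runs of each listed geodesic $P$. Let $a,a'$ be the first and last vertices of $P$ within distance $1$ of $S$, and let $s,s'\in S$ be within distance $1$ of them. Then
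$$d(a,a')\le d(s,s')+2=|\varphi(s)-\varphi(s')|+2\le|\varphi(a)-\varphi(a')|+4.$$
So, in one of its two directions, $P[a,a']$ has at most four edges on which $\varphi$ does not increase. Deleting them leaves at most five monotone paths. Every run of $P$ that meets $P[a,a']$ contains an end of one of these paths. There are at most $20$ such runs.

Now let $v$ be any vertex, and let $R$ be a geodesic from $x_1=x$ to $v$. Given $x_i$, choose a listed geodesic $P$ containing it, and let $y_i$ be the last vertex of $R$ on $P$. Since $d(x_i,y_i)=\varphi(y_i)-\varphi(x_i)$, the path $P[x_i,y_i]$ lies in a run. If $y_i\ne v$, let $x_{i+1}$ be its successor on $R$. No listed geodesic is chosen twice, so we reach $v$ after at most $\kappa$ runs.

It follows that every run is the last term of a sequence $\{x\},S_1,\dots,S_{\kappa+1}$ in which the $S_i$ are runs, possibly repeated, and consecutive terms touch. So there are at most $(20\kappa)^{\kappa+1}=M$ runs. Trim the runs of $Q$ to make them disjoint. ∎

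### 4.2 Constraints with sparse boundaries

Let $D,D'$ be finite linear orders and let $R\subseteq D\times D'$. The *boundary* $\partial R$ consists of the pairs in $R$ that leave $R$ when some coordinate is replaced by its immediate predecessor or successor. If $I,I'$ are intervals and $R$ is not constant on $I\times I'$, then $I\times I'$ meets $\partial R$.

Call $R$ *$\gamma$-simple* if both of the following hold.

* **(a)** Every row and every column of $R$ is a union of at most $\gamma$ intervals.
* **(b)** For all partitions of $D$ and $D'$ into $N$ and $N'$ intervals, at most $\gamma(N+N')$ of the $NN'$ cells $I\times I'$ meet $\partial R$.

Since $\partial(R_1\cup R_2)\subseteq\partial R_1\cup\partial R_2$, the union of a $\gamma_1$-simple and a $\gamma_2$-simple relation is $(\gamma_1+\gamma_2)$-simple.

The next proof uses the merging technique of Guillemot and Marx [11], which underlies twin-width [3]. Twin-width was applied to constraint problems with few variables in [12].

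**Lemma 8.** Consider $p$ variables with nonempty linearly ordered domains of size at most $n$. Suppose we are given, as tables, arbitrary unary constraints and $q\ge1$ binary constraints, each $\gamma$-simple, where $\gamma\ge1$. In time $(2\gamma pq)^{O(p)}n^{O(1)}$ we can find a solution or decide that there is none.

*Proof.* Regard the domains as disjoint. We maintain a partition of each domain into intervals, called *parts*. We start with singletons and merge two consecutive parts at a time, until every domain is one part.

In the *boundary graph*, parts $I,I'$ are adjacent if $I\times I'$ meets the boundary of a constraint between their variables. If there are $N>p$ parts in total, this graph has at most $\gamma qN$ edges by (b). There are $N-p\ge N/(p+1)$ pairs of consecutive parts, and each part is in at most two of them. So some pair has degree sum at most $\Delta=4\gamma q(p+1)$. Merge such a pair.

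The new part has degree at most $\Delta$, and no other degree increases. Hence at all times every non-singleton part has degree at most $\Delta$.

In the *red graph*, $I,I'$ are adjacent if some constraint is not constant on $I\times I'$. This is a subgraph of the boundary graph. By (a), singleton parts have red degree at most $2\gamma q$. So the red graph always has maximum degree at most $\Delta$.

A *box* is a choice of one part for each variable in some nonempty set of variables. It is *feasible* if values can be chosen in these parts to satisfy all constraints involving only these variables. It is *connected* if its parts induce a connected red graph. There are at most $pn(\Delta+1)^{2p}$ connected boxes, and they can be listed by enumerating walks of length at most $2p$. We maintain the feasibility of every connected box, with a witness.

This information decides the feasibility of any box. Every constraint between two different red components of the box is constant on the box. So the box is feasible exactly when each component is feasible and all these constants are true.

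Initially the red graph has no edges, and feasibility is given by the unary constraints. After a merge, each new box is the union of at most two old boxes, so the table can be updated. There are fewer than $pn$ merges. At the end, we test the box consisting of all the domains. ∎

## 5. The algorithm

We prove Theorem 2. Components can be optimized separately, so assume that $G$ is connected and $n\ge2$. By trying all smaller values, we may look for a solution with exactly $k$ geodesics.

In all four problems, a solution makes $G$ $k$-coverable. We therefore assume that $G$ is $k$-coverable. On a general input, we stop the algorithm if it exceeds its time bound, and we verify any solution it returns.

### 5.1 A shallow tree with small cuts

For a rooted tree $T$ whose leaves are the vertices of $G$, let $V_\tau$ be the set of leaves below the node $\tau$. Let $\operatorname{cut}(\tau)$ be the set of edges of $G$ with exactly one end in $V_\tau$. Every node counts as its own ancestor.

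**Lemma 9.** For some $w=O(k\log k)$, we can compute in time $2^{O(w)}n^{O(1)}$ such a tree $T$ with the following properties. Every internal node has a left and a right child and no others, and the depth is $H=O(w\log n)$. Each $\operatorname{cut}(\tau)$ comes with a set of at most $w$ vertices that meets all its edges.

*Proof.* Theorem 3, (F2) and (F3) give a rooted binary tree decomposition of depth $O(\log n)$ with bags of size at most $w=O(k\log k)$. Hang each vertex of $G$ as a new leaf at a node whose bag contains it. Each node now has at most $w+2$ children; replace it by a binary tree with these children as leaves. Delete nodes with no vertex of $G$ below them, and suppress nodes with one child.

For each $\tau$ there is an original node $\theta$ such that $V_\tau$ consists of some vertices hung at $\theta$, together with all vertices hung in some of the child subtrees of $\theta$. Let $uv$ be an edge with $u\in V_\tau$ and $v\notin V_\tau$, and suppose $u$ is not in the bag of $\theta$. Then all bags containing $u$ lie in one of these child subtrees. The vertex $v$ occurs in a bag of that subtree but is hung outside it. So $v$ is in the bag of $\theta$. Thus this bag meets every edge of $\operatorname{cut}(\tau)$. ∎

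Fix $T$. Degrees are less than $3k$, so every cut has at most $b=3kw$ edges.

The *portals* of an internal node are the ends of the edges between the leaf sets of its two children. The only portal of a leaf is the leaf itself. Each node has at most $2b$ portals; number them.

A *marking* is a pair $(h,j)$ with $0\le h\le H$ and $1\le j\le2b$. Its *blocks* are the sets $V_\tau$ for which $\tau$ has depth $h$ and at least $j$ portals. The blocks are disjoint. The *anchor* of a block is its $j$-th portal. A path *fits* the marking if it lies in a block and contains the anchor of that block.

Every path fits some marking, because it contains a portal of the lowest common ancestor of its vertices. The algorithm tries all $(2b(H+1))^k$ ways to choose a marking for each $i\in[k]$. Fix one choice. We speak of $i$-blocks and $i$-anchors, and seek a solution $P_1,\dots,P_k$ in which $P_i$ fits the $i$-th marking.

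### 5.2 Local conditions and conditions on the ends

Let $\Gamma_i$ be the set of pairs $(s,t)$ that lie in a common $i$-block, with anchor $x$, and satisfy
$$d(s,x)+d(x,t)=d(s,t).$$
Let $D_i$ be the digraph with an arc $u\to v$ whenever $uv$ is an edge inside an $i$-block, with anchor $x$, and $d(x,v)=d(x,u)+1$. It is acyclic, and no arc enters an $i$-anchor.

A *labelling* assigns a subset of $[2k]$ to each edge of $G$. The labels $2i-1$ and $2i$ will describe the two halves of $P_i$ on either side of its anchor. For a vertex $v$ and a set $A\subseteq[2k]$, a labelling is *valid at $(v,A)$* if the following hold.

* **(V1)** Let $a\in[2k]$ and $i=\lceil a/2\rceil$. All edges at $v$ with label $a$ are arcs of $D_i$. At most one enters $v$ and at most one leaves $v$. Unless $v$ is an $i$-anchor, the number entering minus the number leaving is $1$ if $a\in A$, and $0$ otherwise.
* **(V2)** Let $I(v)$ be the set of values $\lceil a/2\rceil$ over all $a$ that lie in $A$ or label an edge at $v$. In problem 1 we require $|I(v)|\ge1$, and in problem 2 we require $|I(v)|=1$. In problem 3 every edge at $v$ must have at least one label, and in problem 4 exactly one.

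For $z\in V(G)^{2k}$, put $A_z(v)=\{a:z_a=v\}$. Call $z$ *realizable* if some labelling is valid at $(v,A_z(v))$ for every $v$.

**Lemma 10.** A solution fitting the markings exists if and only if some realizable $z$ has $(z_{2i-1},z_{2i})\in\Gamma_i$ for all $i$. The solution can be read off from $z$ and a witnessing labelling.

*Proof.* Given a solution, let $z_{2i-1},z_{2i}$ be the ends of $P_i$. This pair lies in $\Gamma_i$. Give label $a$ to the edges of the half that runs from the anchor to $z_a$. Each half is a directed path in $D_i$, so (V1) holds. Also $I(v)=\{i:v\in P_i\}$, and (V2) holds.

Conversely, take $z$ and a witnessing labelling, and let $i=\lceil a/2\rceil$. By (V1) and acyclicity, the edges with label $a$ form disjoint directed paths in $D_i$. Each must start at an $i$-anchor and end at $z_a$. So they form a single path from an $i$-anchor to $z_a$, which is trivial when $z_a$ is an $i$-anchor.

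Arcs of $D_i$ stay inside blocks. Hence the paths for $2i-1$ and $2i$ start at the same anchor $x$. Their lengths are $d(x,z_{2i-1})$ and $d(x,z_{2i})$. By the definition of $\Gamma_i$, they concatenate to a geodesic $P_i$. Again $I(v)=\{i:v\in P_i\}$, and (V2) says that $P_1,\dots,P_k$ is a solution. ∎

Call a labelling *thin* if each label occurs on at most two edges at each vertex. A labelling that is valid at every vertex is thin. A *trace at $\tau$* is the restriction of a thin labelling to $\operatorname{cut}(\tau)$.

A trace is specified by choosing at most two incident edges for each label and each of the at most $w$ vertices from Lemma 9. So each node has at most
$$S=(3k)^{4kw}=2^{O(k^2\log^2k)}$$
traces. List and number the traces at each node.

**Lemma 11.** Suppose each vertex has a polynomial-time checkable condition on the labels of its incident edges. In time $S^{O(1)}n^{O(1)}$ we can find a thin labelling satisfying all the conditions, or decide that there is none.

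*Proof.* Work up from the leaves of $T$. At a leaf, the cut consists of all edges at that vertex; keep the traces that satisfy its condition. At an internal node, keep a trace if there are kept traces at the two children such that all three agree on common edges.

The traces of any suitable labelling are all kept. Conversely, if the empty trace is kept at the root, choose compatible traces from the top down. They agree on each edge $uv$ along the path of $T$ from $u$ to $v$. So the traces at the leaves define a suitable labelling. ∎

Validity at $(v,A)$ for a given $A$ is a condition of this kind. So is having prescribed labels on given edges.

### 5.3 Realizability as a binary constraint problem

Write $u\sim_hv$ if the leaves $u,v$ have a common ancestor of depth $h$.

**Lemma 12.** In time $(kHS)^{O(k)}n^{O(1)}$ we can list $(kHS)^{O(k)}$ systems of constraints on $z_1,\dots,z_{2k}$ such that $z$ is realizable if and only if it satisfies one of them. Each system consists of unary constraints and $O(k^3)$ constraints of the form $z_a\sim_hz_{a'}$.

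*Proof.* We guess how the ends branch in $T$, and the traces at the branchings. A *pattern* consists of:

* a rooted binary tree $F$ in which each internal node has a left and a right child;
* a map from $[2k]$ onto the leaves of $F$;
* for each node $\alpha$ of $F$, a depth $g_\alpha\in\{0,\dots,H\}$, strictly increasing from parent to child;
* for each node $\alpha$ of $F$, a trace number $q_\alpha\in[S]$.

Since $F$ has fewer than $4k$ nodes, there are $(kHS)^{O(k)}$ patterns. Let $A_\alpha$ be the set of labels mapped to leaves below $\alpha$. The system of a pattern imposes three conditions for each $\alpha$.

**(P1)** $z_a\sim_{g_\alpha}z_{a'}$ for all $a,a'\in A_\alpha$. For $a=a'$ this is a unary constraint.

**(P2)** Let $a\in A_\alpha$. If $\alpha$ is a leaf, then $z_a$ has depth $g_\alpha$. Otherwise, $z_a$ lies below the left or the right child of its ancestor of depth $g_\alpha$, according as $a$ is mapped below the left or the right child of $\alpha$. These constraints are unary.

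Assume (P1) and (P2). Let $\operatorname{low}(\alpha)$ be the common ancestor of depth $g_\alpha$ of the $z_a$ with $a\in A_\alpha$. If $\alpha$ is the root of $F$, let $\operatorname{top}(\alpha)$ be the root of $T$. If $\alpha$ has parent $\beta$, let $\operatorname{top}(\alpha)$ be the ancestor of $\operatorname{low}(\alpha)$ of depth $g_\beta+1$. By (P2), the tops of the two children of an internal node $\alpha$ are the two children of $\operatorname{low}(\alpha)$. So the sets
$$W_\alpha=\begin{cases}V_{\operatorname{top}(\alpha)}&\text{if $\alpha$ is a leaf,}\\ V_{\operatorname{top}(\alpha)}\setminus V_{\operatorname{low}(\alpha)}&\text{otherwise}\end{cases}$$
partition $V(G)$. For $v\in W_\alpha$ we have $A_z(v)=A_\alpha$ if $\alpha$ is a leaf and $v=\operatorname{low}(\alpha)$, and $A_z(v)=\emptyset$ otherwise.

**(P3)** There is a thin labelling $\lambda_\alpha$ that is valid at $(v,A_z(v))$ for all $v\in W_\alpha$, and whose trace at $\operatorname{top}(\beta)$ has number $q_\beta$ whenever $\beta$ is $\alpha$ or a child of $\alpha$.

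Every object in (P3) is determined by the pattern and any single $z_a$ with $a\in A_\alpha$. So, in the presence of (P1) and (P2), condition (P3) is a unary constraint on that $z_a$. We compute it by applying Lemma 11 to each possible value.

Suppose $z$ is realizable. Let $F$ be the tree formed by the leaves $z_a$ and their lowest common ancestors. Record their depths and the trace numbers of a witnessing labelling. Then $z$ satisfies the system of this pattern.

Conversely, suppose $z$ satisfies the system of some pattern. Let $uv$ be an edge with $u\in W_\alpha$ and $v\in W_\beta$. For each node $\eta$ of $F$, the set $V_{\operatorname{top}(\eta)}$ is the union of the sets $W$ over the subtree of $F$ rooted at $\eta$. So if the edge from $\eta$ to its parent lies on the $\alpha$–$\beta$ path of $F$, then $uv\in\operatorname{cut}(\operatorname{top}(\eta))$.

By (P3), the labellings of $\eta$ and its parent agree on this cut. Following the path gives $\lambda_\alpha(uv)=\lambda_\beta(uv)$. We can therefore define one labelling by using $\lambda_\alpha$ on all edges incident with $W_\alpha$. It shows that $z$ is realizable. ∎

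### 5.4 All binary constraints are simple

Let $Q,Q'$ be geodesics, which may intersect or coincide. Order their vertex sets along the paths.

For intervals $J$ of $Q$ and $J'$ of $Q'$, a *staircase* in $J\times J'$ is a subset that is closed under decreasing either coordinate, after possibly reversing the orders of $J$ and $J'$. A *block staircase* is a relation
$$R=\bigcup_\tau R_\tau\subseteq V(Q)\times V(Q').$$
Here $\tau$ ranges over some nodes of one fixed depth, and $R_\tau$ is a staircase in $J_\tau\times J'_\tau$ for nonempty intervals $J_\tau,J'_\tau\subseteq V_\tau$.

The blocks may occur in different orders on $Q$ and $Q'$. The small cuts of $T$ limit how different these orders can be.

**Lemma 13.** Every block staircase is $(2b+10)$-simple.

*Proof.* The sets $V_\tau$ are disjoint, so every row and column is an interval or is empty. This gives (a).

For (b), partition $Q$ and $Q'$ into $N$ and $N'$ intervals. Suppose $J_\tau$ meets $r_\tau$ parts and $J'_\tau$ meets $r'_\tau$ parts. We have $\partial R\subseteq\bigcup_\tau\partial R_\tau$.

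The border of the rectangle $J_\tau\times J'_\tau$ meets at most $2(r_\tau+r'_\tau)$ cells. Use the orders in which $R_\tau$ is downward closed. Two points $(s,t),(s',t')$ of $\partial R_\tau$ off the border cannot satisfy $s<s'$ and $t<t'$, since then all four neighbours of $(s,t)$ would lie in $R_\tau$. So these points occupy at most one cell on each diagonal. Altogether, $\partial R_\tau$ meets at most $3(r_\tau+r'_\tau)$ cells.

If $r_\tau+r'_\tau\ge3$, this is at most $9(r_\tau+r'_\tau-2)$. By disjointness of the intervals, $\sum_\tau(r_\tau-1)\le N$ and $\sum_\tau(r'_\tau-1)\le N'$. So these nodes $\tau$ account for at most $9(N+N')$ cells.

It remains to count cells $I\times I'$ with $J_\tau\subseteq I$ and $J'_\tau\subseteq I'$ for some $\tau$. If $I\subseteq V_\tau$, then $I$ determines $\tau$ and hence $I'$. The case $I'\subseteq V_\tau$ is symmetric. These cases give at most $N+N'$ cells.

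Otherwise, let $\sigma$ be the highest ancestor of $\tau$ such that $V_\sigma$ contains neither $I$ nor $I'$. It is not the root. Both $I$ and $I'$ are subpaths meeting $V_\sigma$, so each contains an edge of $\operatorname{cut}(\sigma)$.

The leaf set of the parent of $\sigma$ contains one of them, say $I$. This parent is then the lowest common ancestor of $I$. So, given $I$, there are two choices for $\sigma$. Given $\sigma$, there are at most $b$ choices for $I'$, since different parts of $Q'$ contain different edges. With the symmetric case, this gives at most $2b(N+N')$ cells.

The total is at most $(2b+10)(N+N')$. ∎

**Lemma 14.** The restrictions of $\sim_h$ and of $\Gamma_i$ to $V(Q)\times V(Q')$ are $\gamma$-simple, where
$$\gamma=(M+b)^2(2b+10)=2^{O(k\log k)}.$$

*Proof.* Each of $Q,Q'$ meets each $V_\tau$ in at most $b+1$ intervals. Number these intervals for every $\tau$ of depth $h$. Each pair of numbers gives a block staircase made of full rectangles. The relation $\sim_h$ is the union of these at most $(b+1)^2$ block staircases.

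For $\Gamma_i$, consider an $i$-block $V_\tau$ with anchor $x$. Take the partition of $Q$ from Lemma 7 and cut it further at the edges of $\operatorname{cut}(\tau)$. This partitions $V(Q)\cap V_\tau$ into at most $M+b$ intervals on which $d(x,\cdot)$ is strictly monotone. Do the same for $Q'$.

Let $J,J'$ be two such intervals, each ordered by increasing distance from $x$. Let $(s,t)\in\Gamma_i\cap(J\times J')$, and let $s'$ precede $s$ in $J$. Then $d(s',s)=d(x,s)-d(x,s')$, so
$$d(s',t)\ge d(s,t)-d(s',s)=d(s',x)+d(x,t).$$
Thus $(s',t)\in\Gamma_i$. The same holds in the second coordinate, so $\Gamma_i\cap(J\times J')$ is a staircase. Numbering the intervals in each block expresses $\Gamma_i$ as a union of at most $(M+b)^2$ block staircases. Lemma 13 completes the proof in both cases. ∎

### 5.5 Proof of Theorem 2

First compute geodesics $Q_1,\dots,Q_m$ covering $V(G)$, by repeatedly taking a geodesic with the most uncovered vertices. Such a geodesic is found in polynomial time, by computing a maximum-weight path in the acyclic shortest-path digraph of each source. Each step covers at least a $1/k$ fraction of the uncovered vertices, so $m\le k\ln n+1$.

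Compute $T$ by Lemma 9, and try every combination of

1. a marking for each $i\in[k]$;
2. a system from Lemma 12 for these markings;
3. for each $a\in[2k]$, one of $Q_1,\dots,Q_m$ as the ordered domain of $z_a$.

Add the constraints $(z_{2i-1},z_{2i})\in\Gamma_i$. By Lemmas 10 and 12, the original problem has a solution if and only if one of these constraint problems does. From a satisfying $z$, Lemmas 11 and 10 recover the geodesics.

Each constraint problem has $2k$ variables and $O(k^3)$ binary constraints. These are $2^{O(k\log k)}$-simple by Lemma 14. So Lemma 8 solves the problem in time $2^{O(k^2\log k)}n^{O(1)}$. The number of problems is
$$(2b(H+1))^k\,(kHS)^{O(k)}\,m^{2k}=2^{O(k^3\log^2k)}(\log n)^{O(k)}.$$
Finally, $(\ln n)^j\le j!\,n$ for every integer $j\ge0$, so $(\log n)^{O(k)}\le k^{O(k)}n$. The total running time is $2^{O(k^3\log^2k)}n^{O(1)}$. ∎
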